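# P-values for classification: a short proof of consistency

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider a feature vector $X$ with unobserved class $Y$, together with training data $\mathcal D$. Dümbgen, Igl and Munk (2008) showed that the permutation p-value for the hypothesis $Y=\theta$ converges to an ideal p-value whenever its test statistic converges in probability to a continuously distributed limit. The risk and the true and cross-validated inclusion probabilities then converge too. We give a shorter, self-contained proof of this theorem under the same assumptions. Under the hypothesis, exchangeability alone bounds the second moment of the normalized rank. What remains is one mixed moment, which involves a single comparison of two observations. No empirical distribution function is needed. The argument also yields a finite-sample bound and a necessary and sufficient condition for convergence.

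## 1. Introduction

Let $X$ be a random feature vector in a measurable space $\mathcal X$, and let $Y\in\Theta:=\{1,\ldots,L\}$ be its class. Class $b$ has probability $w_b>0$, and given $Y=b$ the vector $X$ has distribution $P_b$. We write $\mathbb P_b$ and $\mathbb E_b$ for probabilities and expectations given $Y=b$.

To judge whether a class $\theta$ is plausible for $X$, Dümbgen, Igl and Munk [5] rank a test statistic $T_\theta(X,\mathcal D)$ among the values obtained by swapping $X$ with the training points of that class. The resulting p-value $\pi_\theta(X,\mathcal D)$ is a label-conditional conformal p-value in the sense of Vovk et al. [12]. The main asymptotic result of [5], their Theorem 3.1, states that if $T_\theta(X,\mathcal D)$ approaches a continuously distributed statistic $T_\theta^o(X)$, then $\pi_\theta(X,\mathcal D)$ approaches the exact p-value $\pi_\theta^o(X)$ of that statistic. The usual measures of its performance converge as well.

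The proof in [5] approximates the p-value by an empirical distribution function. It uses a consistency bound which is uniform over training sets with one point replaced by a point from an arbitrary class. This is combined with a termwise comparison of indicators, a modulus of continuity and the Glivenko–Cantelli theorem. A second replacement bound then handles the inclusion probabilities. Chernozhukov et al. [3, Theorem 2] also go through uniform approximation of empirical distribution functions, allowing dependent data but assuming a bounded density. Hoeffding's [8] classical approach to permutation distributions rests on a variance calculation with two independent permutations; see also Chung and Romano [4].

Our proof does not estimate the permutation distribution at all. Given $Y=\theta$, the variable $U:=1-\pi_\theta^o(X)$ is uniform on $[0,1]$, and $V:=1-\pi_\theta(X,\mathcal D)$ is a normalized rank. Thus both have second moment at most $1/3$, whatever the test statistic, and

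$$\mathbb E_\theta(V-U)^2\ \le\ 2/3-2\,\mathbb E_\theta(UV). \tag{1.1}$$

The right-hand side is linear in $V$. To see that it tends to zero, it therefore suffices to compare $X$ with *one* training point. We pass to the other classes only afterwards, by changing the distribution of $X$ in the conclusion. This makes both replacement bounds unnecessary.

The ingredients have a long history. Deducing strong convergence from a norm bound and an inner product is the Radon–Riesz argument in Hilbert space. For independent observations, moment comparisons of ranks with the underlying variables go back to Stuart [10] and Hájek [7]. Durbin and Stuart [6] relate squared rank differences to inversions. Moving a negligible event from the hypothesis to an alternative is the simplest case of Le Cam's contiguity [11, Chapter 6], and absolute continuity is used in [5] too. What we add is the use of (1.1) for dependent, possibly tied scores, as a replacement for the law of large numbers.

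Related results with other assumptions and conclusions are given by Angelopoulos et al. [2] for statistics fitted on a separate sample, and by Liang and Barber [9] and Amann [1] for conditional coverage under stability. Zumbrunnen [13] studies computation and asymptotics for the p-values of [5].

Section 2 describes the setting and states the theorem. Section 3 presents the inequality behind the proof and a converse. All proofs are in Section 4, and they use none of the results cited above.

## 2. Training data

### 2.1. Nonparametric p-values and their performance

The setting is that of [5]. Each $P_b$ has a density $f_b>0$ with respect to a common measure on $\mathcal X$. The training data $\mathcal D$ consist of pairs $(X_i,Y_i)$, $1\le i\le n$, with a fixed label vector $\boldsymbol y=(Y_1,\ldots,Y_n)$. The variables $X_1,\ldots,X_n,(X,Y)$ are independent, and $X_i\sim P_{Y_i}$. Put $\mathcal G_b:=\{i:Y_i=b\}$ and $N_b:=\#\mathcal G_b\ge1$. We obtain $\mathcal D_i$ from $\mathcal D$ by deleting the $i$-th observation, and $\mathcal D_i(x)$ by substituting $x$ for $X_i$.

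Fix $\theta\in\Theta$. Let $T_\theta(x,\mathcal D)$ be a real-valued measurable statistic which is symmetric in the points $X_i$, $i\in\mathcal G_\theta$. Its p-value is

$$\pi_\theta(X,\mathcal D)\ :=\ \frac{1+\#\{i\in\mathcal G_\theta: T_\theta(X_i,\mathcal D_i(X))\ge T_\theta(X,\mathcal D)\}}{N_\theta+1}. \tag{2.1}$$

For $\alpha\in(0,1)$, the conditional inclusion probability and its cross-validated estimator are

$$\begin{aligned}
\mathcal I_\alpha(b,\theta\,|\,\mathcal D)&:=\mathbb P_b\bigl(\pi_\theta(X,\mathcal D)>\alpha\,\big|\,\mathcal D\bigr),\\
\widehat{\mathcal I}_\alpha(b,\theta)&:=N_b^{-1}\sum_{i\in\mathcal G_b}1\{\pi_\theta(X_i,\mathcal D_i)>\alpha\}.
\end{aligned}$$

The risk of a function $\pi:\mathcal X\to[0,1]$ is $\mathcal R_\alpha(\pi):=\sum_b w_bP_b\{\pi>\alpha\}$.

### 2.2. Asymptotic properties

All limits, in assumptions and conclusions, are taken along arbitrary sequences of label vectors with

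$$n\to\infty\quad\text{and}\quad N_b/n\to w_b\ \text{ for each } b\in\Theta. \tag{2.2}$$

As in [5], this includes the label vectors with one entry deleted, which occur in cross-validation.

**Theorem 2.1** (Dümbgen, Igl and Munk [5, Theorem 3.1]). *Let $T_\theta^o:\mathcal X\to\mathbb R$ be a statistic such that*

$$T_\theta(X,\mathcal D)\ \to_p\ T_\theta^o(X), \tag{2.3}$$

$$T_\theta^o(X)\ \text{has a continuous distribution}. \tag{2.4}$$

*Define $\pi_\theta^o(x):=P_\theta\{z:T_\theta^o(z)\ge T_\theta^o(x)\}$. Then*

$$\pi_\theta(X,\mathcal D)\ \to_p\ \pi_\theta^o(X). \tag{2.5}$$

*Moreover, for all $\alpha\in(0,1)$ and $b\in\Theta$,*

$$\mathcal R_\alpha(\pi_\theta(\cdot,\mathcal D))\ \to_p\ \mathcal R_\alpha(\pi_\theta^o), \tag{2.6}$$

$$\mathcal I_\alpha(b,\theta\,|\,\mathcal D)\ \to_p\ p_b\quad\text{and}\quad\widehat{\mathcal I}_\alpha(b,\theta)\ \to_p\ p_b, \tag{2.7}$$

*where $p_b:=\mathbb P_b(\pi_\theta^o(X)>\alpha)$.*

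Since $p_\theta=1-\alpha$, the p-value is asymptotically valid conditionally on the training data. This is called multiple use validity in [5].

## 3. Ranks and misordered pairs

The theorem rests on the following inequality. The scores $S_j$ in it may be dependent and may have ties.

**Lemma 3.1.** *Let $(S_0,Z_0),\ldots,(S_N,Z_N)$, $N\ge1$, be exchangeable pairs of real random variables. Suppose that $Z_0$ and $Z_1$ are independent with continuous distribution function $F$. Put*

$$U:=F(Z_0),\qquad V:=\frac{\#\{j:S_j<S_0\}}{N+1},\qquad \Delta:=\mathbb P(Z_1<Z_0,\ S_1\ge S_0).$$

*Then*

$$\mathbb E(V-U)^2\ \le\ 2\Delta+\frac{2}{3(N+1)}.$$

In the classification problem, $\Delta$ becomes the probability of misordering $X$ and one training point $X_i$, $i\in\mathcal G_\theta$:

$$\Delta_\theta:=\mathbb P_\theta\bigl(T_\theta^o(X_i)<T_\theta^o(X),\ \ T_\theta(X_i,\mathcal D_i(X))\ge T_\theta(X,\mathcal D)\bigr).$$

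This number does not depend on $i$. The next result, which is not needed for Theorem 2.1, shows that it decides whether the p-value converges.

**Corollary 3.2.** *Assume only (2.4). Then for every sample size,*

$$\mathbb E_\theta\bigl(\pi_\theta(X,\mathcal D)-\pi_\theta^o(X)\bigr)^2\ \le\ 2\Delta_\theta+\frac{2}{3(N_\theta+1)}. \tag{3.1}$$

*Furthermore, (2.5) holds if and only if $\Delta_\theta\to0$, and in that case (2.6) and (2.7) hold as well.*

## 4. Proofs

We use a standard fact about thresholds. Suppose that $W_n-W_n^o\to_p0$, where the law of $W_n^o$ does not depend on $n$ and has no atom at $c$. Then

$$\mathbb P\bigl(1\{W_n>c\}\ne1\{W_n^o>c\}\bigr)\ \to\ 0. \tag{4.1}$$

Indeed, for any $\epsilon>0$ this probability is at most $\mathbb P(|W_n^o-c|\le\epsilon)+\mathbb P(|W_n-W_n^o|>\epsilon)$. Let first $n\to\infty$ and then $\epsilon\downarrow0$.

*Proof of Theorem 2.1.* Abbreviate $\pi:=\pi_\theta(X,\mathcal D)$ and $\pi^o:=\pi_\theta^o(X)$.

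**The class $\theta$.** We first work under $\mathbb P_\theta$, where (2.3) and (2.4) remain true because $w_\theta>0$. Let $I(1),\ldots,I(N)$ be the $N=N_\theta$ elements of $\mathcal G_\theta$, and set

$$\begin{aligned}
(S_0,Z_0)&:=\bigl(T_\theta(X,\mathcal D),\,T_\theta^o(X)\bigr),\\
(S_j,Z_j)&:=\bigl(T_\theta(X_{I(j)},\mathcal D_{I(j)}(X)),\,T_\theta^o(X_{I(j)})\bigr),\qquad 1\le j\le N.
\end{aligned}$$

The points $X,X_{I(1)},\ldots,X_{I(N)}$ are i.i.d. and independent of the other training points. By the symmetry of $T_\theta$, permuting them permutes the pairs $(S_j,Z_j)$ in the same way. Hence Lemma 3.1 applies, with $V=1-\pi$, $U=1-\pi^o$ and $\Delta=\Delta_\theta$.

By (2.3) and exchangeability, $S_0-Z_0$ and $S_1-Z_1$ both tend to zero in probability. So (4.1), applied to $S_0-S_1$ and $Z_0-Z_1$ with $c=0$, gives $\Delta_\theta\to0$. The lemma now shows that $\pi-\pi^o\to_p0$ under $\mathbb P_\theta$.

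**The other classes.** Any event $A$ determined by $(X,\mathcal D)$ satisfies

$$\mathbb P_b(A)\ \le\ K\,\mathbb P_\theta(A)+P_b\{f_b>Kf_\theta\}\qquad\text{for all }K>0,$$

and the last term tends to zero as $K\to\infty$. Thus $\mathbb P_\theta(A_n)\to0$ implies $\mathbb P_b(A_n)\to0$ for every $b$. Taking $A_n=\{|\pi-\pi^o|>\epsilon\}$ proves (2.5). Since $\pi^o$ is uniform under $\mathbb P_\theta$, fact (4.1) also allows us to take the event that $\pi$ and $\pi^o$ lead to different decisions. This gives

$$\gamma_b(\boldsymbol y)\ :=\ \mathbb P_b\bigl(1\{\pi>\alpha\}\ne1\{\pi^o>\alpha\}\bigr)\ \to\ 0. \tag{4.2}$$

**Inclusion probabilities.** As $\pi^o$ is independent of $\mathcal D$, conditioning on $\mathcal D$ yields

$$\mathbb E\,\bigl|\mathcal I_\alpha(b,\theta\,|\,\mathcal D)-p_b\bigr|\ \le\ \gamma_b(\boldsymbol y)\ \to\ 0.$$

This is the first part of (2.7), and summing with weights $w_b$ gives (2.6).

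For $i\in\mathcal G_b$, the point $X_i$ has law $P_b$ and is independent of $\mathcal D_i$. So replacing $\pi_\theta(X_i,\mathcal D_i)$ by $\pi_\theta^o(X_i)$ changes the $i$-th indicator in $\widehat{\mathcal I}_\alpha(b,\theta)$ with probability $\gamma_b(\boldsymbol y_{-i})$, where $\boldsymbol y_{-i}$ is the label vector of $\mathcal D_i$. After all these replacements we have a binomial proportion with mean $p_b$ and variance at most $1/(4N_b)$. Therefore

$$\mathbb E\,\bigl|\widehat{\mathcal I}_\alpha(b,\theta)-p_b\bigr|\ \le\ \max_{i\in\mathcal G_b}\gamma_b(\boldsymbol y_{-i})+(4N_b)^{-1/2}.$$

Deleting a maximizing index for each $n$ leaves a sequence of label vectors which satisfies (2.2). Hence the maximum tends to zero by (4.2). $\square$

*Proof of Lemma 3.1.* The variable $U$ is uniform, so $\mathbb EU^2=1/3$. The $k$-th smallest of $S_0,\ldots,S_N$ strictly exceeds at most $k-1$ of them. By exchangeability,

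$$\mathbb EV^2\ \le\ \frac1{N+1}\sum_{k=1}^{N+1}\Bigl(\frac{k-1}{N+1}\Bigr)^2\ \le\ \frac13 .$$

Exchangeability and $0\le U\le1$ also give

$$\frac{N+1}{N}\,\mathbb E(UV)\ =\ \mathbb E\bigl(U\,1\{S_1<S_0\}\bigr)\ \ge\ \mathbb E\bigl(U\,1\{Z_1<Z_0\}\bigr)-\Delta\ =\ \frac13-\Delta,$$

where the last step uses $\mathbb P(Z_1<Z_0\,|\,Z_0)=U$. Consequently,

$$\mathbb E(V-U)^2\ \le\ \frac23-\frac{2N}{N+1}\Bigl(\frac13-\Delta\Bigr)\ \le\ 2\Delta+\frac{2}{3(N+1)}. \qquad\square$$

*Proof of Corollary 3.2.* Inequality (3.1) is Lemma 3.1 for the pairs $(S_j,Z_j)$ defined above. The proof of Theorem 2.1 used (2.3) only to show that $\Delta_\theta\to0$, so the latter condition implies (2.5)–(2.7).

Conversely, assume (2.5) and work under $\mathbb P_\theta$. Put $U_j:=F(Z_j)$ and $V_j:=\#\{k:S_k<S_j\}/(N+1)$. Then $V_0-U_0\to_p0$, and $V_1-U_1\to_p0$ by exchangeability. The variables $U_0,U_1$ are independent and uniform, so $Z_1<Z_0$ implies $U_1<U_0$ almost surely. Also $S_1\ge S_0$ implies $V_1\ge V_0$. Hence

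$$\Delta_\theta\ \le\ \mathbb P_\theta\bigl(V_0-V_1\le0<U_0-U_1\bigr),$$

which tends to zero by (4.1). $\square$
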